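# The sparsest maximal k-planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann and Reddy proved that the sparsest maximal 2-planar graphs on $n$ vertices have $2n+O(1)$ edges. We determine the minimum density of maximal $k$-planar graphs for every other $k\ge1$ except $k=3$. For every $k\ge4$ it is $1$: there are maximal $k$-planar graphs with only $n+O_k(\sqrt n)$ edges. This solves a problem of Barát and Tóth. For $k=1$ it is $45/17$, and we find the exact minimum number of edges for all $n\ge37$. For $k=3$ it lies between $4/3$ and $3/2$, so the density drops to $1$ precisely at $k=4$.

## 1. Introduction

A drawing is *$k$-plane* if every edge has at most $k$ crossings. A simple graph is *$k$-planar* if it has such a drawing. It is *maximal $k$-planar* if, in addition, adding any edge gives a graph with no $k$-plane drawing. Let $m_k(n)$ be the minimum number of edges of a maximal $k$-planar graph on $n$ vertices. Thus $m_0(n)=3n-6$ for $n\ge3$.

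### Previous results

* **$k=1$.** Improving on Hudák, Madaras and Suzuki [12], Brandenburg et al. [5] constructed arbitrarily large examples with $(45n-84)/17$ edges. Their lower bound $28n/13-O(1)$ was raised to $20n/9-O(1)$ by Barát and Tóth [2], and to $\lceil 7n/3\rceil-3$ by Huang, Ouyang, Zhang and Dong [11].
* **$k=2$.** Hoffmann and Reddy [9] proved $m_2(n)=2n+O(1)$. Their upper bound is computer-assisted.
* **$k=3$.** Hoffmann, Reddy and Wang [10] proved $m_3(n)\le 2.375n+O(1)$.
* **$k\ge4$.** The only upper bound I know is $O(\sqrt k\,n)$, which holds for all $k$-planar graphs [15]. Barát and Tóth [3, Problem 1] asked for a bound $\varepsilon\sqrt k\,n$, for any $\varepsilon>0$ and large $k$ and $n$.

For $k\ge3$ I know of no earlier lower bound on the density beyond the one given by connectivity.

Much more is known about saturated *drawings*, where the new edge must be inserted into a fixed drawing [3, 6, 11]. For maximal graphs one has to control all drawings at once.

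### New results

**Theorem 1.** There is an absolute constant $\gamma>0$ such that, for all $k\ge4$ and $n\ge4$,
$$n+\gamma n^{1/5}\le m_k(n)\le n+O_k(\sqrt n).$$

Barát and Tóth state their problem for drawings in which any two edges share at most $l$ points. Our upper bound holds in that setting too, for every $l\ge1$.

**Theorem 2.** For $n\ge37$,
$$m_1(n)=\Big\lceil\frac{45n-84}{17}\Big\rceil+\begin{cases}1&\text{if } n\equiv6\pmod{17},\\0&\text{otherwise.}\end{cases}$$
The right-hand side is a lower bound for all $n\ge3$.

**Theorem 3.** For $n\ge4$ we have $\frac43n\le m_3(n)\le\frac32n+O(\sqrt n)$.

Together with [9], these theorems show that $m_k(n)/n\to1$ if and only if $k\ge4$.

The lower bound in Theorem 1 comes from the following redrawing theorem.

**Theorem 4.** Every drawing of a multigraph with $c$ edges can be replaced by one in which no edge has more crossings than before and every edge has $O(c^4)$ crossings.

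By contrast, exponentially many crossings can be necessary if one prescribes which pairs of edges may cross [13].

## 2. Preliminaries

Drawings are on the sphere. Edges are simple curves that avoid other vertices. They have finitely many common interior points, all proper crossings, and no three edges cross at one point. As in [9], adjacent edges may cross, and two edges may cross repeatedly.

A drawing is *simple* if any two edges share at most one point. A $k$-plane drawing is *crossing-minimal* if it has the fewest crossings among the $k$-plane drawings of its graph. Two distinct vertices are *cofacial* if they lie on the boundary of a common face of the drawing.

We use three published facts.

**(F1)** [14, Lemma 1.1] For $k\le3$, every crossing-minimal $k$-plane drawing is simple.

**(F2)** [8] If the vertices of a graph of maximum degree at most $d$ are partitioned into classes of size at least $2d$, then some independent set meets every class.

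**(F3)** [4, 16] A 1-planar graph with $\nu\ge3$ vertices has at most $4\nu-8$ edges. Graphs attaining this bound are called *optimal*, and they exist exactly for $\nu=8$ and $\nu\ge10$. In a simple 1-plane drawing of an optimal graph, the uncrossed edges form a spanning quadrangulation, and each of its faces contains its two crossing diagonals.

Greedy colouring splits a $k$-plane drawing into $k+1$ plane drawings. So a $k$-planar graph on $\nu$ vertices has at most $3(k+1)\nu$ edges.

A maximal $k$-planar graph is connected, since components can be drawn side by side and joined. As observed in [9], its drawings also have the following property.

**(P)** In every $k$-plane drawing, cofacial vertices are adjacent. If the drawing is crossing-minimal, the edge joining them is uncrossed.

Indeed, that edge could otherwise be added or redrawn inside the common face.

The *core* of a graph is obtained by deleting its leaves.

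**Lemma 5.** Let $G$ be maximal $k$-planar with $n\ge4$ vertices, and let $H$ be its core.

1. Every vertex is adjacent to at most one leaf, and $H$ satisfies (P).
2. If $v$ is adjacent to a leaf, then all edges of $H$ at $v$ are crossed in every $k$-plane drawing of $H$.
3. $H$ is connected and has minimum degree at least 2.

*Proof.* Any drawing of $H$ extends to $G$: insert each leaf, without crossings, in any angle at its neighbour. Two leaves at one vertex could be placed side by side and joined. An uncrossed edge added to $H$ would survive the extension. This gives (1).

If $vw$ were uncrossed, the leaf at $v$ could be placed next to $vw$ and joined to $w$. This gives (2).

Finally, $H$ is connected, and it has at least two vertices by (1). A vertex of degree 1 in $H$ is adjacent to a leaf of $G$, and its edge in $H$ can be drawn uncrossed. This contradicts (2). ∎

## 3. The upper bounds for $k\ge3$

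Put $\beta_2=2$, $\beta_3=3/2$, and $\beta_k=1$ for $k\ge4$.

**Proposition 6.** Fix $k\ge2$. For all large $n$ there is an $n$-vertex graph $G_0$ with a simple $k$-plane drawing such that every $k$-planar graph $G\supseteq G_0$ on the same vertex set has at most $\beta_kn+O_k(\sqrt n)$ edges.

Extending $G_0$ to a maximal graph gives the upper bounds in Theorems 1 and 3. Since $G_0$ has a simple drawing, this also works for every $l$ in the setting of [3]. The case $k=2$ gives a computer-free proof of the asymptotic upper bound of [9].

The graph $G_0$ is a grid of long paths whose capacity for crossings is exactly used up by crossings that a small frame forces. Drawings with $k$ crossings on every edge and one vertex per face appear in [6] as saturated drawings. Our task is to force a similar drawing from the abstract graph.

### The model drawing

Let $N>k$. In the square $[0,N+1]^2$ draw the horizontal segments $H_j$ at height $j$ and the vertical segments $V_i$ at abscissa $i$, for $1\le i,j\le N$. Call these $2N$ segments *lines*.

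Around each end of each line draw between $0$ and $k-1$ small concentric half-circles inside the square, called *caps*. Each cap crosses its own line once and nothing else. The numbers of caps are determined modulo $k$ as follows.

| left end of $H_j$ | right end of $H_j$ | bottom end of $V_i$ | top end of $V_i$ |
|---|---|---|---|
| $-j$ | $j-N$ | $3-i$ | $i-3-N$ |

The number of crossings on each line is now a multiple of $k$. Subdivide each line into a path whose edges have exactly $k$ crossings each. Each cap is a single edge. Lines and caps together are called *chords*.

Let $W$ be the wheel whose rim passes through the ends of all chords, in their cyclic order around the square, and whose hub lies outside the square. Replace every edge of $W$ by at least $4k(k+2)$ paths of length two, a standard way to make an edge hard to cross. Draw these paths outside the square without crossings.

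This defines $G_0$, together with a simple $k$-plane drawing that we call the *model*.

With exactly $4k(k+2)$ paths per wheel edge there are $2N^2/k+O_k(N)$ vertices. Take the largest $N$ for which this number is at most $n$, and add $O_k(N)$ further paths to reach $n$ vertices.

The *cells* are the squares $[i,i+1]\times[j,j+1]$ with $1\le i,j<N$. The line $H_j$ has a vertex between $V_i$ and $V_{i+1}$ exactly when $i-j\equiv0\pmod k$. The line $V_i$ has a vertex between $H_j$ and $H_{j+1}$ exactly when $i-j\equiv3\pmod k$. Consequently:

> $(*)$ Cell $(i,j)$ has a vertex on its bottom, top, right or left side exactly when $i-j\equiv0,1,2$ or $3\pmod k$, respectively.

### Rigidity

**Lemma 7.** In every $k$-plane drawing of $G$, the lines have the same crossings, in the same order, as in the model, and no others. They form a grid whose cells satisfy $(*)$ and have no vertices in their interiors.

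*Proof.* **Step 1: plane wheels.** Each path of length two crosses at most $2k$ others. Split the paths replacing each wheel edge into $k+2$ groups of size at least $4k$. For each $r$, apply (F2) to the $r$-th groups. This selects one path per wheel edge so that no two selected paths cross.

After cutting out self-crossings, we obtain crossing-free drawings $W_1,\dots,W_{k+2}$ of $W$, contained in pairwise disjoint sets of edges of $G$. A wheel has a unique embedding up to reflection. So in each $W_r$ the spokes leave the hub in the order of the rim, the rim bounds a face, and all other faces are triangles.

**Step 2: forced crossings.** Two chords *alternate* if their ends alternate on the rim. These are exactly the pairs that cross in the model.

Suppose that alternating chords $P,Q$ do not cross in our drawing. Close each of them up through the hub, using two spokes of $W_r$. The two closed curves cross at the hub, so they must meet again. Hence, for each $r$, either $P$ crosses a spoke of $W_r$ leading to an end of $Q$, or $Q$ crosses a spoke of $W_r$ leading to an end of $P$.

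**Step 3: counting.** A *hit* is a pair consisting of an edge of a line and a crossing on that edge. Let $A$ be the number of caps. The model has $2N^2+A$ hits, with exactly $k$ on each edge of each line. So our drawing has at most $2N^2+A$ hits.

Assign a hit on the line $P$ to the alternating pair $\{P,Q\}$ if the crossing edge belongs to $Q$, or to a path replacing a spoke at an end of $Q$. Each rim vertex is an end of just one chord, so no hit is assigned twice.

* Two alternating lines receive at least 2 hits if they cross. Otherwise they receive at least $k+2>2$ hits, by Step 2.
* A line and one of its caps receive at least 1 hit if they cross. Otherwise Step 2 gives $k+2$ crossings, of which at most $k$ lie on the cap, so they receive at least 2 hits.

These lower bounds already sum to $2N^2+A$. Therefore every alternating pair crosses exactly once, and the lines have no other crossings.

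**Step 4: order.** The lines do not cross $W_1$, and the ends of a line are not consecutive on the rim. So all lines lie in the face of $W_1$ bounded by the rim. In this disc, the horizontal lines are disjoint simple arcs, as are the vertical lines, and each horizontal line crosses each vertical line once. They therefore form a grid, in the same order as in the model.

Consider a cap $Q$ at the left end of $H_j$. Its ends are outside all cells, and it crosses the boundary of any cell at most once. So it enters no cell, and its crossing with $H_j$ is not between $V_1$ and $V_N$.

Suppose this crossing lies beyond $V_N$. For each $i$, the simple closed curve formed by $V_i$ and two spokes of $W_1$ separates the crossing from the ends of $Q$. As $Q$ does not cross $V_i$, it crosses one of these two spokes. This gives $N>k$ crossings on $Q$, which is impossible. So $Q$ crosses $H_j$ before $V_1$. The other three sides of the square are symmetric.

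Thus the crossings on each line come in the model order, up to permuting the caps at one end, which we do not distinguish. Every edge of a line has exactly $k$ crossings by Step 3, so $(*)$ holds.

Finally, every vertex outside the lines is joined to the rim by a path that crosses no line. So it is not inside a cell. ∎

*Proof of Proposition 6.* Fix a $k$-plane drawing of $G$. Call a vertex *inner* if it lies on the common side of two cells. Only $O_k(N)$ vertices are not inner, and they span $O_k(N)$ edges. The lines are disjoint paths, so they have fewer than $n$ edges in total.

Every remaining edge starts at an inner vertex and enters a cell. By Lemma 7 it cannot leave that cell, so it joins two vertices on its boundary. Now apply $(*)$.

* If $k\ge4$, no cell has two vertices.
* If $k=3$, the cells with $i\equiv j\pmod 3$ have two vertices and the others have one. This allows $N^2/3+O(N)=n/2+O(\sqrt n)$ edges.
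* If $k=2$, each cell has two vertices. This allows $n+O(\sqrt n)$ edges. ∎

## 4. Maximal 1-planar graphs

### The lower bound

A *map* is a connected loopless plane multigraph with the following two properties. Every face is bounded by a cycle of length 3 or 4. The diagonals of the quadrilateral faces are pairwise distinct, nonadjacent pairs of vertices.

For a map with $n$ vertices, let $t$ and $q$ be the numbers of triangles and quadrilaterals. Let $r$ be the number of edges minus the number of adjacent pairs. By Euler's formula, $t+2q=2n-4$ and there are $3n-6-q$ edges.

**Lemma 8.** For every map, the integer $s=6(n-3)-6r-5q$ is nonnegative and different from 1.

*Proof.* We use induction on $r$. If $r=0$, then $s=q+3t-6$ and $t$ is even.

If $t=0$, adding the diagonals gives an optimal 1-planar graph. Then $s=n-8$, and (F3) applies. If $t\ge2$, then $s\ge0$. Moreover $s=1$ would force $t=2$, $q=1$ and $n=4$, giving five edges and two diagonals on four vertices, which is impossible.

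If $r>0$, cut the sphere along two parallel edges. In each of the two discs, identify the two boundary edges. This gives two maps with
$$n_1+n_2=n+2,\qquad q_1+q_2=q,\qquad r_1+r_2=r-1.$$
Hence $s=s_1+s_2$, and the claim follows. ∎

Let $G$ be maximal 1-planar with $n\ge3$ vertices and $m$ edges. Take a crossing-minimal drawing $D$, which is simple by (F1). We turn it into a map $M$ in three steps.

1. Around each pair of crossing edges $ac,bd$, draw four new arcs that closely follow these edges and bound a quadrilateral $abcd$. Delete the two crossing edges.
2. Triangulate all other faces of length at least 4, without creating loops.
3. While there is a face of length 2, delete one of its two edges.

Step 2 is possible because, for consecutive corners $v_1,v_2,v_3,v_4$ of a face, we have $v_1\ne v_3$ or $v_2\ne v_4$. Otherwise the two corresponding diagonals of the face would be closed curves meeting in a single crossing.

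Every edge of $M$ joins vertices that are cofacial in $D$. By (P), the adjacent pairs of $M$ are exactly the uncrossed edges of $D$. The diagonals are exactly the crossed edges. So $M$ is a map, and
$$m=(3n-6-q)-r+2q=3n-6+q-r.\tag{1}$$

**Lemma 9.** The map $M$ satisfies $r\le2q$.

*Proof.* Suppose $u$ and $v$ are joined by $\mu\ge2$ edges of $M$. These edges divide the sphere into $\mu$ lunes. Call a lune *open* if it contains a triangular face incident with one of its two boundary edges.

Suppose two lunes are open, with triangles $uvx$ and $uvy$. The vertices $x,y$ lie in the interiors of different lunes, so $xy\notin E(G)$. Permute and reflect the lunes, keeping $u$ and $v$ fixed, until the two triangles share an edge $uv$. Replace this edge by $xy$; another copy of $uv$ remains. Now insert the diagonals of the quadrilaterals and discard surplus parallel edges. The result is a 1-plane drawing of $G+xy$, a contradiction.

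So at least $\mu-1$ lunes have quadrilaterals along both boundary edges. Summing over all pairs $uv$, we find at least $2r$ distinct incidences between quadrilaterals and their sides. There are $4q$ such incidences in total. ∎

By (1),
$$17m-(45n-84)=s+11(2q-r).$$
By Lemmas 8 and 9, this is nonnegative and different from 1. When $n\equiv6\pmod{17}$, the value $m=\lceil(45n-84)/17\rceil$ would make it equal to 1. This proves the lower bound in Theorem 2.

### The construction

We adapt the constructions of [5, 12] to all $n\ge37$. We need one observation.

> $(**)$ If an optimal graph $O$ is a subgraph of a 1-planar graph $G'$, then every component of $G'-V(O)$ has at most two neighbours in $O$.

To see this, take a simple 1-plane drawing of $G'$. By (F3), the edges of $O$ that are crossed within $O$ divide the sphere into regions with just two vertices of $O$ on each boundary. No other edge can cross these edges.

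Take $p$ optimal graphs, called *pieces*, with $q_1+2,\dots,q_p+2$ vertices and fixed simple drawings. Put $q=\sum q_i$. Glue all pieces along one common uncrossed edge $uv$. The result has $2q-p+1$ uncrossed edges.

To each such edge $ab$ attach a new clique, completely joined to $a$ and $b$. Let $w$ of these cliques have two vertices, and let the others have one. The resulting graph $G$ is 1-planar and 2-connected, and
$$n=3q-p+3+w,\qquad m=3n-6-q.$$

We check that $G$ is maximal. Let $x,y$ be nonadjacent. The vertices $u,v$ and the clique attached to $uv$ are pairwise adjacent. So we may assume that, for some piece $O$, either $x\in V(O)\setminus\{u,v\}$, or $x$ lies in the clique attached to an edge $ab\ne uv$ of $O$. Every component of $G-V(O)$ has exactly two neighbours in $O$.

* If $x,y\in V(O)$, then $O+xy$ has too many edges.
* If $x\in V(O)$ and $y\notin V(O)$, note that every component adjacent to $x$ is completely joined to $x$. So adding $xy$ gives the component of $y$ a third neighbour.
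* If $x$ lies in the clique attached to $ab$, then either $y\in V(O)\setminus\{a,b\}$, or $y$ lies in a component whose neighbour set is not $\{a,b\}$. Again adding $xy$ creates a component with at least three neighbours.

In the last two cases, $(**)$ shows that $G+xy$ is not 1-planar.

Now write $n-3=17a+b$ with $a\ge2$ and $0\le b\le16$, and put $j=\lfloor b/3\rfloor=\lfloor 6b/17\rfloor$. The lower bound equals $3n-6-q$ with $q=6a+j$, except that $q=6a$ when $b=3$. The following choices attain it.

| case | pieces | $w$ |
|---|---|---|
| $j\ne1$ | $a-1$ of order 8, and one of order $8+j$ | $b-3j$ |
| $b=3$ | $a$ of order 8 | $3$ |
| $b\in\{4,5\}$ | $a-2$ of order 8, and one of order 15 | $b-4$ |

This completes the proof of Theorem 2. ∎

## 5. The lower bound for $k=3$

Let $G$ be maximal 3-planar with $n\ge4$ vertices and $m$ edges, and let $H$ be its core. Degrees $d(v)$ refer to $H$. Among the crossing-minimal 3-plane drawings of $H$, choose one, $D$, with the fewest uncrossed edges. It is simple by (F1).

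The crossings divide each crossed edge into two *end segments* and at most two *inner segments*.

A crossing is *special* if, on each of its two edges, it separates an end segment from an inner segment. The vertices of these two end segments are its *owners*. They are distinct and cofacial, so by (P) they are joined by an uncrossed edge. Both edges through a special crossing have at least two crossings.

A vertex is *lonely* if all its edges are crossed. It is *weak* if it has degree 2 and is not lonely.

**Lemma 10.** We can assign $d(v)$ special crossings to each lonely vertex $v$ so that no crossing is assigned twice.

*Proof.* By (P), $v$ is cofacial with no other vertex. Follow an edge from $v$ to its first crossing, with an edge $f$. Neither segment of $f$ at this crossing is an end segment, since its vertex would be cofacial with $v$. So $f$ has three crossings, and this is the middle one.

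Now leave $v$ along any edge, and follow the boundary of the face on the left until a vertex is reached. That vertex is $v$. Between its two end segments, the walk traverses inner segments $s_1,\dots,s_t$. The segment $s_1$ starts at the middle crossing of its own edge, and $s_t$ ends at the middle crossing of its own edge.

No segment both starts and ends at the middle crossing of its edge. So there is a least $i$ such that $s_i$ does not start there, and $i\ge2$. Then $s_{i-1}$ does not end at the middle crossing of its edge. Hence the crossing between $s_{i-1}$ and $s_i$ is special. Assign it to $v$.

The walk passes through the unique angle of this crossing formed by two inner segments. Different walks use different angles, so no crossing is assigned twice. ∎

We can *slide* a weak vertex along the curve formed by its two edges. The drawing stays 3-plane and crossing-minimal. By the choice of $D$, these two edges have at most one crossing in total, since otherwise sliding would make both of them crossed. So either edge can be made uncrossed by sliding, and neither passes through a special crossing.

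**Lemma 11.** Two adjacent weak vertices $u,u'$ form an uncrossed triangle with a vertex $x$ of degree at least 4. The vertex $x$ has no other weak neighbour and no other uncrossed edge, and it owns no special crossing.

*Proof.* Let $x,x'$ be the other neighbours of $u,u'$. Slide $u$ and then $u'$ so that $xu$ and $uu'$ are uncrossed. Then $x$ and $u'$ are cofacial, so $x=x'$ by (P).

The triangle $xuu'$ can be redrawn without crossings in any angle at $x$. In particular it is uncrossed in $D$. Moreover, no edge $xz$ is uncrossed in any 3-plane drawing of $H-\{u,u'\}$, since we could then make $u$ and $z$ cofacial.

This excludes another uncrossed edge at $x$, another weak neighbour of $x$, and the case $d(x)=3$. It also follows that $x$ owns no special crossing, as the other owner would be $u$ or $u'$. If $d(x)=2$, then $H$ is an uncrossed triangle, and Lemma 5(2) gives $n=3$. ∎

**Lemma 12.** Let $v$ have degree 3.

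1. The vertex $v$ has at most one weak neighbour. If it has one, it owns no special crossing.
2. If $v$ owns two special crossings, then its unique uncrossed edge leads to a vertex of degree at least 4.

*Proof.* Any two edges at $v$ are consecutive around $v$. So if both are uncrossed, their other ends are cofacial.

(1) Two weak neighbours of $v$ are nonadjacent by Lemma 11. Sliding both towards $v$ would make them cofacial, contrary to (P).

Suppose $v$ has a weak neighbour $u$ and owns a special crossing $z$, with other owner $w$. Slide $u$ so that $vu$ is uncrossed. As $vw$ is uncrossed, (P) shows that $vuw$ is an uncrossed triangle. Erase the edges of this triangle, and move $v$ along its third edge to just beyond $z$. Redraw the triangle, together with $u$, next to the segment from $z$ to $w$. This removes a crossing, a contradiction.

(2) Let $vw$ be the uncrossed edge. Then $w$ is the other owner of both special crossings. If $d(w)=3$, exchange the positions of $v$ and $w$, and exchange the two end segments at each of the two crossings. Both crossings become touchings and can be removed, a contradiction. ∎

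Let $\lambda(v)\in\{0,1\}$ be the number of leaves of $G$ adjacent to $v$. Give each vertex of $H$ the charge
$$3d(v)-8-2\lambda(v).$$
The total charge is $6m-8n$. By Lemma 5(2) and sliding, $\lambda(v)=1$ is possible only if $v$ is lonely and has no weak neighbour. Redistribute the charge by three rules.

* **R1.** For each special crossing assigned to a lonely vertex $v$, each of its two owners pays 1 to $v$.
* **R2.** Each weak vertex receives 2, paid in equal parts by its non-weak neighbours.
* **R3.** A vertex of degree 3 that owns two special crossings receives 1 along its uncrossed edge.

We check that all final charges are nonnegative.

*Weak vertices* start with $-2$, receive 2, and pay nothing.

*A vertex $x$ as in Lemma 11* starts with at least 4 and pays exactly 4. Every other vertex pays at most 1 to each weak neighbour.

*A lonely vertex* of degree $d\ge2$ receives $2d$ and pays only under R2. It ends with $5d-10\ge0$ if it is adjacent to a leaf, and with at least $4d-8\ge0$ otherwise.

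*A non-lonely vertex of degree 3* starts with 1. By Lemma 12, its net payment is at most 1.

*Any remaining vertex* has degree $d\ge4$ and pays at most 1 per incident edge. Indeed, R1 concerns edges with at least two crossings, R2 concerns edges to weak vertices, and R3 concerns uncrossed edges to vertices of degree 3. These three kinds of edges are distinct. So the vertex ends with at least $2d-8\ge0$.

Hence $6m-8n\ge0$. Together with Proposition 6, this proves Theorem 3. ∎

## 6. Redrawing, and the lower bound in Theorem 1

Consider a drawing of a multigraph with $c$ edges, loops allowed. We may discard isolated vertices, so there are at most $2c$ vertices. Among all drawings in which no edge has more crossings than in the given one, fix one with the fewest crossings. We show that it satisfies Theorem 4.

Call a closed disc or annulus *empty* if it contains no vertex and its boundary meets the edges transversally, away from crossings. The edges meet it in simple arcs, called *strands*.

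**Lemma 13.** Two strands of an empty disc cross at most once. Two strands of an empty annulus with $b$ strands cross at most $b$ times.

*Proof.* Identify the disc with a round disc, and redraw its strands as straight chords in general position. Two chords cross only if their ends alternate, and then the original strands crossed too. So no pair gains a crossing, and by minimality no pair loses one.

Identify the annulus with $(\mathbb R/\mathbb Z)\times[0,1]$, and lift its strands to the strip $\mathbb R\times[0,1]$. A *through strand* has a lift from $(\alpha_i,0)$ to $(\alpha_i+\tau_i,1)$; redraw it as a straight segment. Any other strand has a lift with both ends on one boundary line, less than 1 apart. Redraw these as sufficiently flat, mutually similar half-ellipses. Perturb slightly to avoid triple crossings.

Two lifts now cross at most once, and only if their ends alternate. So again no pair of strands gains a crossing, and by minimality none loses one.

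It follows that two through strands $i,j$ cross once for each integer between $\alpha_i-\alpha_j$ and $\alpha_i-\alpha_j+\tau_i-\tau_j$. Any other pair crosses at most twice, and its number of crossings is unaffected by changing the $\tau_i$ by integers.

Suppose the sorted list of the $\tau_i$ has a gap of at least 1. Subtract 1 from all values above the gap. This keeps all ends fixed, removes one crossing from each pair separated by the gap, and changes no other pair. That contradicts minimality. So all differences $|\tau_i-\tau_j|$ are at most $b-1$, and the lemma follows. ∎

Let $e$ be an edge with the maximum number $L$ of crossings. Some edge $f$ crosses it $X\ge L/c$ times, and we may assume $X\ge2$.

The *length* of a subarc of an edge between two crossings is one plus the number of crossings in its interior. A *link* is a subarc of $e$ or $f$ between consecutive crossings of $e$ with $f$.

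Put $B=8c$. A link is *long* if its length exceeds $B$. There are at most $2L/B$ long links. A link is *tight* if it is not long and its ends are joined, along the other one of $e$ and $f$, by a subarc of length at most $2B$.

**Lemma 14.** There are $O(cB^2)$ tight links.

*Proof.* By symmetry it suffices to count the tight links on $f$. Each forms a simple closed curve with the corresponding subarc of $e$. This curve passes through at most $3B$ crossings. It has vertices on both sides, since otherwise one side, slightly enlarged, would be an empty disc violating Lemma 13.

Each crossing is an end of at most two links on $f$. Choosing greedily along $e$, we can therefore keep at least a $1/(4B+2)$ fraction of these curves so that their subarcs of $e$ are disjoint. The kept curves are then pairwise disjoint.

Fix a vertex. The sets of vertices separated from it by the kept curves form a laminar family. So these curves induce at most $4c$ distinct bipartitions of the vertex set. It remains to show that each bipartition is induced by $O(B)$ kept curves.

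Let $\Gamma_1,\dots,\Gamma_t$ induce the same bipartition, with $t\ge3$. They are nested, and we number them in that order. The annulus between $\Gamma_1$ and $\Gamma_t$, slightly enlarged, is empty and has at most $3B+2$ strands.

Let $i=\lceil t/2\rceil$. Let $\sigma$ and $\varphi$ be the strands of $e$ and $f$ containing the two arcs of $\Gamma_i$.

Each set $e\cap\Gamma_j$ is connected. So $\sigma$ cannot meet the same $\Gamma_j$ both before and after $\Gamma_i$. Since both ends of $\sigma$ reach the boundary of the annulus, it meets both $\Gamma_1$ and $\Gamma_t$. Hence it contains every arc $e\cap\Gamma_j$.

The strand $\varphi$ also reaches the boundary, so it meets at least $t/2$ of the curves. On each of these it has a crossing with $e$, and hence with $\sigma$. Lemma 13 gives $t\le2(3B+2)$. ∎

*Proof of Theorem 4.* The links form a connected plane multigraph $K$ with $X$ nodes and $2X-2$ edges. It has $X$ faces, of total length $4X-4$.

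At most $2c$ faces of $K$ contain a vertex of the original multigraph, and each has length at least 2. The other faces contain no part of $e$ or $f$, so links of $e$ and $f$ alternate along their boundaries. By Lemma 13 these faces have even length at least 4. Since the total length is less than $4X$, at most $2c$ of them have length 6 or more. So at least $X-4c$ faces are quadrilaterals containing no vertex.

We claim that each such quadrilateral has a long or tight side. Suppose one does not. Its four corners are distinct, since otherwise two sides would have the same ends and be tight. Enlarge it slightly to an empty disc.

In this disc, two strands of $e$ and two strands of $f$ form a figure #, that is, a 4-cycle with eight pendant arcs. There are at most $2B-2$ other strands, and none belongs to $e$ or $f$.

Replace the entire part of $e$ between its first entry into the disc and its last exit by one straight chord. Do the same for $f$. Redraw all other strands as straight chords.

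No other strand $g$ gains crossings. Its crossings with strands outside the # do not increase, as in Lemma 13. If $g$ crosses one of the two new chords, then its ends separate some two ends of the #. The # is connected, so $g$ crossed it before. If $g$ crosses both new chords, then at least two ends of the # lie on each side of $g$. The only bridges of the # are its pendant arcs, so $g$ crossed it at least twice before.

Each of $e,f$ gains fewer than $2B$ crossings. Each loses more than $2B$, because no side of the quadrilateral is tight. This contradicts minimality and proves the claim.

Every link borders at most two faces, so
$$X-4c\le\frac{4L}{B}+O(cB^2)\le\frac X2+O(c^3).$$
Hence $X=O(c^3)$ and $L\le cX=O(c^4)$. ∎

*Proof of the lower bound in Theorem 1.* Let $G$ be maximal $k$-planar with $n\ge4$ vertices and $m$ edges. By Lemma 5, its core $H$ has at least $n/2$ vertices and minimum degree at least 2. The core is not a cycle, since otherwise $G$ would be planar with $n<3n-6$ edges, and hence not maximal.

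Suppress the vertices of degree 2 in $H$. This gives a multigraph of minimum degree at least 3 with $m-n$ more edges than vertices. So it has $c\le3(m-n)$ edges.

Take a $k$-plane drawing of $H$ and cut out the self-crossings of the suppressed paths. An edge representing a path of $\ell$ edges has at most $k\ell$ crossings. After applying Theorem 4, it has at most $\min(k\ell,Cc^4)$ crossings, where $C$ is an absolute constant.

Suppose some path $v_0v_1\cdots v_\ell$ has $\ell\ge Cc^4+4$. Then we can reinsert all suppressed vertices to get a $k$-plane drawing of $H$ in which $v_0v_1$ and $v_1v_2$ are uncrossed. The nonadjacent vertices $v_0,v_2$ are then cofacial, contrary to (P). Therefore
$$n/2\le|E(H)|\le c\,(Cc^4+4)=O\big((m-n)^5\big).$$
Together with Proposition 6, this proves Theorem 1. ∎

**Remark.** By Theorem 4, suppressed paths with more than $Cc^4$ edges can be shortened to about that length without affecting $k$-planarity, for any $k\ge1$. So $k$-planarity has a kernel of size $O(\phi^5)$ in the feedback edge number $\phi$. Earlier kernels for this parameter appear in [1, 7].

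## 7. What remains open

The minimum density for $k=3$ is not determined here; it lies between $4/3$ and $3/2$. For $k\ge4$, the order of $m_k(n)-n$ lies between $n^{1/5}$ and $n^{1/2}$. The order $\sqrt n$ would follow if Theorem 4 could be strengthened to give $O(c^2)$ crossings in total.
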